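\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\Huge MARKOV LOOPS, DURATIONS}

\medskip

\noindent{\Huge AND EIGENVALUES}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This note gives a short proof of the main theorem of Le Jan's article
\cite[Theorem 5]{LJ}. That theorem identifies the occupation field of a
Poisson process of Markov loops with half the squared modulus of a Gaussian
field, and includes a form of Dynkin's isomorphism (cf \cite{Dy}). The idea is
that a positive linear combination of occupation times is simply a
\emph{duration}, once time is measured in the right scale. Durations can be
read off the spectrum of the generator, and both fields then reduce to the
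same sum of independent exponential variables. We need neither the Feynman-Kac
formula and the determinants of the usual proof (cf \cite{LJ}, \cite{LJ2},
\cite{Sz}), nor the combinatorics of other proofs (cf \cite{FR}, \cite{LPa}).
Time change has been used in a similar way for birth and death chains (see
\cite{Ke}, \cite{Fi}). We work on a finite space, where the theorem is stated,
and start from the definitions. The last section passes to countable spaces.

\section{Symmetric chains and time scales}

Notations: As in \cite{LJ}, functions carry upper indices and measures lower
indices. We write $\langle f,m\rangle=\sum_{x}f^{x}m_{x}$, and $M_{m}$ is the
diagonal matrix with entries $m_{x}$.

\medskip

Let $X$ be a finite set, with conductances $C_{x,y}=C_{y,x}\geq0$,
$C_{x,x}=0$, and a killing measure $\kappa\geq0$. Put
$\lambda_{x}=\kappa_{x}+\sum_{y}C_{x,y}$. We make the mass gap assumption of
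\cite{LJ}, namely that $M_{\lambda}-C$ is positive definite. Its inverse $G$
is the Green function.

A \textsl{time scale} is any measure $m$ with $m_{x}>0$ for all $x$. It
defines a Markov chain which jumps from $x$ to $y$ at rate $C_{x,y}/m_{x}$ and
is killed at rate $\kappa_{x}/m_{x}$. The generator is
$L=-M_{m}^{-1}(M_{\lambda}-C)$ and the semigroup is $P_{t}=e^{tL}$. Being self
adjoint and positive definite on $L^{2}(m)$, the operator $-L$ has a real
orthonormal eigenbasis $(u_{j})$, with eigenvalues $a_{j}>0$. Thus
\begin{equation}
[P_{t}]_{y}^{x}=m_{y}\sum_{j}e^{-a_{j}t}u_{j}^{x}u_{j}^{y},\qquad
G^{x,y}=\sum_{j}\frac{u_{j}^{x}u_{j}^{y}}{a_{j}}. \label{spec}
\end{equation}
The $a_{j}$ and $u_{j}$ depend on $m$, whereas $G$ does not.

\section{Loop and bridge measures}

\subsection{Definitions}

Let $\mathbb{P}_{t}^{x,y}$ be the law of the chain started at $x$ and run up
to time $t$, restricted to the event that it is then at $y$. Its mass is
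$[P_{t}]_{y}^{x}$. Writing $T$ for the duration of a path, the \textsl{bridge
measures} and the \textsl{loop measure} are
\begin{equation}
\mu^{x,y}=\frac{1}{m_{y}}\int_{0}^{\infty}\mathbb{P}_{t}^{x,y}\,dt,\qquad
\mu=\sum_{x}\int_{0}^{\infty}\mathbb{P}_{t}^{x,x}\,\frac{dt}{t}
=\sum_{x}\frac{m_{x}}{T}\,\mu^{x,x}. \label{def}
\end{equation}
The \textsl{occupation field} $\widehat{\gamma}^{x}$ of a path or loop
$\gamma$ is the time it spends at $x$, divided by $m_{x}$. Hence
\begin{equation}
\langle\widehat{\gamma},m\rangle=T(\gamma). \label{dur}
\end{equation}
In \cite{LJ} the base point of a loop is forgotten. This has no effect on its
occupation field, so we may keep it.

\subsection{Time change}

Describe a path by its successive positions $x_{0},\dots,x_{k}$ and its
holding times $m_{x_{0}}s_{0},\dots,m_{x_{k}}s_{k}$, so that
$\widehat{\gamma}=\sum_{i}s_{i}1_{\{x_{i}\}}$. Under $\mu^{x_{0},x_{k}}$ its
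weight is
\[
\frac{1}{m_{x_{k}}}\prod_{i=1}^{k}\frac{C_{x_{i-1},x_{i}}}{m_{x_{i-1}}}
\prod_{i=0}^{k}e^{-\lambda_{x_{i}}s_{i}}\,m_{x_{i}}ds_{i},
\]
in which all the factors $m$ cancel.

Under $\mu$ we have $x_{0}=x_{k}$, and this weight is multiplied by
$m_{x_{k}}/T$. For $k=0$ the extra factor is $1/s_{0}$. For $k>0$, only the
sum of $s_{0}$ and $s_{k}$ matters. Renaming this sum $s_{k}$ and integrating
over $s_{0}\in(0,s_{k})$, we obtain the following measure on
$(X\times\mathbb{R}_{+})^{k}$:
\[
\frac{m_{x_{k}}s_{k}}{m_{x_{1}}s_{1}+\dots+m_{x_{k}}s_{k}}
\prod_{i\in\mathbb{Z}/k\mathbb{Z}}C_{x_{i-1},x_{i}}
e^{-\lambda_{x_{i}}s_{i}}\,ds_{i}.
\]
Rotating the indices changes neither the product nor the occupation field, and
the $k$ rotations of the fraction add up to $1$. When a function of the
occupation field is integrated, the fraction can therefore be replaced by
$1/k$, and $m$ has disappeared again. This proves:

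\begin{proposition}
\label{time}The distributions of the occupation field under $\mu^{x,y}$ and
under $\mu$ are the same in all time scales.
\end{proposition}

This invariance is part of Le Jan's construction of $\mu$, and the rotation
argument is his (cf \cite[Section 3.1]{LJ}, \cite{LJ2}; see also \cite{FR}).

\section{Poisson process of loops and total duration}

Let $\mathcal{L}_{\alpha}$ be the Poisson process of loops with intensity
$\alpha\mu$, and set
$\widehat{\mathcal{L}_{\alpha}}=\sum_{l\in\mathcal{L}_{\alpha}}\widehat{l}$.
By Proposition \ref{time}, the law of this field can be studied in whichever
time scale we like. \emph{To test it against a measure $m>0$, we take $m$
itself as the time scale.} By (\ref{dur}),
$\langle\widehat{\mathcal{L}_{\alpha}},m\rangle$ is then the total duration of
the loops.

Taking masses in (\ref{def}) and using (\ref{spec}), we find
\begin{equation}
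\mu(T\in dt)=\sum_{j}e^{-a_{j}t}\,\frac{dt}{t},\qquad
\mu^{x,y}(T\in dt)=\sum_{j}u_{j}^{x}u_{j}^{y}\,e^{-a_{j}t}\,dt. \label{T}
\end{equation}
In the first sum one recognizes the L\'{e}vy measures of exponential laws.
Explicitly, the exponential formula for Poisson processes gives, for $r\geq0$,
\begin{equation}
\mathbb{E}\big(e^{-r\langle\widehat{\mathcal{L}_{\alpha}},m\rangle}\big)
=\prod_{j}\exp\Big(-\alpha\int_{0}^{\infty}(1-e^{-rt})e^{-a_{j}t}\,
\frac{dt}{t}\Big)=\prod_{j}\Big(\frac{a_{j}}{a_{j}+r}\Big)^{\alpha},
\label{gamma}
\end{equation}
since the integral vanishes at $r=0$ and has derivative $1/(a_{j}+r)$. For
$\alpha=1$ this says:

\begin{proposition}
\label{exp}$\langle\widehat{\mathcal{L}_{1}},m\rangle$ is distributed as a sum
of independent exponential variables with parameters $a_{j}$.
\end{proposition}

\section{The Gaussian field}

Let $\phi$ be the complex field whose real and imaginary parts are independent
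centered Gaussian fields with covariance $G$, so that
$\mathbb{E}(\phi^{x}\overline{\phi}^{y})=2G^{x,y}$. Fix $m>0$. By
(\ref{spec}), we can realize $\phi$ as $\sum_{j}Z_{j}u_{j}$, where the
variables $\operatorname{Re}Z_{j}$ and $\operatorname{Im}Z_{j}$ are all
independent, centered and Gaussian, with variance $1/a_{j}$. The variables
$E_{j}=\frac{1}{2}|Z_{j}|^{2}$ are independent exponentials with parameters
$a_{j}$. Parseval's identity and Proposition \ref{exp} give
\begin{equation}
S:=\langle\tfrac{1}{2}\phi\overline{\phi},m\rangle=\sum_{j}E_{j}
\overset{\text{law}}{=}\langle\widehat{\mathcal{L}_{1}},m\rangle. \label{A}
\end{equation}

Next, $\mathbb{E}(Z_{i}\overline{Z}_{j}e^{-S})=0$ for $i\neq j$, by the
symmetry $Z_{j}\rightarrow-Z_{j}$. Moreover
$\mathbb{E}(E_{j}e^{-E_{j}})=\mathbb{E}(e^{-E_{j}})/(a_{j}+1)$. Therefore
\begin{equation}
\mathbb{E}\big(\tfrac{1}{2}\phi^{x}\overline{\phi}^{y}e^{-S}\big)
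=\mathbb{E}(e^{-S})\sum_{j}\frac{u_{j}^{x}u_{j}^{y}}{a_{j}+1}
=\mathbb{E}\big(e^{-\langle\widehat{\mathcal{L}_{1}},m\rangle}\big)\,
\mu^{x,y}\big(e^{-\langle\widehat{\gamma},m\rangle}\big), \label{B}
\end{equation}
where the last step uses (\ref{A}), (\ref{T}) and (\ref{dur}).

Now $m>0$ was arbitrary, and a finite complex measure on $\mathbb{R}_{+}^{X}$
is determined by the integrals of the functions $e^{-\langle\cdot,m\rangle}$,
$m>0$ (their span is dense in $C_{0}(\mathbb{R}_{+}^{X})$ by the
Stone-Weierstrass theorem). So (\ref{A}) and (\ref{B}) prove the two parts of
Le Jan's theorem:

\begin{theorem}
\label{main}a) $\widehat{\mathcal{L}_{1}}$ is equal in law to
$\frac{1}{2}\phi\overline{\phi}$.

b) For all $x,y\in X$ and every bounded measurable function $F$ on
$\mathbb{R}_{+}^{X}$,
\[
\mathbb{E}\big(\tfrac{1}{2}\phi^{x}\overline{\phi}^{y}
F(\tfrac{1}{2}\phi\overline{\phi})\big)
=\int\mathbb{E}\big(F(\widehat{\mathcal{L}_{1}}+\widehat{\gamma})\big)\,
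\mu^{x,y}(d\gamma).
\]
\end{theorem}

As b) is an equality of measures, it extends to every measurable $F$ for which
the left side is defined. Its two factors $\frac{1}{2}$ are omitted in the
statement printed in \cite{LJ}. They are needed with the covariance $2G$ used
there, as one sees when $X$ has a single point.

Apart from the time change, the only integrals evaluated above are those of
this one point case. The proof in \cite{LJ} also ends with the uniqueness of
Laplace transforms, but it keeps the time scale fixed and perturbs the
generator by a potential $\chi$, which in general does not commute with it.
This calls for the Feynman-Kac formula, for the evaluation of
$\mu(e^{-\langle\widehat{l},\chi\rangle}-1)$ as the logarithm of a determinant
(by a series of traces, continued from small $\chi$), and for two Gaussian
integrals over $\mathbb{C}^{X}$. Here the test measure is absorbed in the time
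scale, and a single eigenbasis serves the loops, the bridges and the field.
Among the other approaches, \cite{LPe} obtains the determinant from discrete
loops, \cite{FR} computes all moments as sums over permutations, and
\cite{LPa} compares densities by counting currents. The integration by parts
of \cite{BHS} gives Dynkin's identity quickly, but with the Gaussian field on
both sides, so that a) is still needed to reach b).

The closest precedent we know for the method concerns birth and death chains.
Their passage times are sums of independent exponential variables whose
parameters are eigenvalues, and a change of the rates turns this fact into the
joint law of the occupation times (see Kent \cite{Ke} and Fill \cite{Fi}). We
have not seen it applied to loops.

\begin{remark}
The proof covers all half integers $\alpha=d/2$. Let $\phi$ have $d$
independent real components with covariance $G$, so that
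$Z_{j}\in\mathbb{R}^{d}$. Then $E_{j}=\frac{1}{2}|Z_{j}|^{2}$ is a gamma
variable whose Laplace transform is the $j$-th factor in (\ref{gamma}), and
$\mathbb{E}(E_{j}e^{-E_{j}})=\alpha\mathbb{E}(e^{-E_{j}})/(a_{j}+1)$. Hence
Theorem \ref{main} holds for $\widehat{\mathcal{L}_{d/2}}$ and
$\frac{1}{2}|\phi|^{2}$, with the weight $\frac{1}{d}\,\phi^{x}\cdot\phi^{y}$
in b).
\end{remark}

\begin{remark}
The determinant formula of \cite{LJ} is now a by-product. The eigenvalues of
$GM_{m}=(-L)^{-1}$ are the $1/a_{j}$, so for $r=1$ the right side of
(\ref{gamma}) is $\det(I+GM_{m})^{-\alpha}$.
\end{remark}

\section{The case of countable spaces}

Suppose that $X$ is countable, that $0<\lambda_{x}<\infty$ for all $x$, and
that the chain is transient, i.e.\ that the masses $G^{x,y}$ of the bridge
measures are finite. Take $m=\lambda$ and let finite sets $D$ increase to $X$.
The chain killed on leaving $D$ has a mass gap, by transience, so Theorem
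\ref{main} applies to it. Its loop and bridge measures are the restrictions of
$\mu$ and $\mu^{x,y}$ to paths contained in $D$.

Each path visits finitely many points. Hence the Green functions $G^{D}$
increase to $G$, and the occupation field of the loops contained in $D$
increases to $\widehat{\mathcal{L}_{1}}$, which by a) has the finite mean
$G^{x,x}$ at $x$. The Gaussian fields $\phi_{D}$ converge to $\phi$ in finite
dimensional distributions, and the weights
$\phi_{D}^{x}\overline{\phi}_{D}^{y}$ are bounded in $L^{2}$. Both identities
therefore pass to the limit for bounded continuous functions of finitely many
coordinates. Such functions determine finite measures on
$\mathbb{R}_{+}^{X}$, so Theorem \ref{main} holds on $X$.

The extensions to non symmetric generators and to continuous spaces, which
\cite{LJ} mentions separately from the theorem, are not considered here.

\end{document}
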